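```latex
\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\WMMS}{\operatorname{WMMS}}
\newcommand{\PS}{\operatorname{PS}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}

\title{\textbf{The Optimal Weighted Maximin Share Ratio\\ for Chores Is $e$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When indivisible chores are divided among agents with unequal
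responsibilities, a standard benchmark is the weighted maximin share (WMMS).
It cannot always be met. Aziz, Chan, and Li (IJCAI 2019) began the study of
the factor by which it must be relaxed. A series of works has placed this
factor between $e$ and $4.1243$; both bounds are due to Nguyen, Elbassioni,
and Rothe (2026). We close the gap. For any number of agents, any weights, and
any additive costs, some allocation charges every agent at most $e$ times her
WMMS, and such an allocation can be computed in polynomial time. Our algorithm
assigns the chores from the most costly to the least costly. It maintains a
weighted tail-domination invariant, smoothed so that it survives the
assignment of a whole chore to a single agent. As a result, nothing is lost to
rounding.
\end{abstract}

\section{Introduction}

Chores often have to be shared by agents who bear unequal responsibility for
them. We work in the additive model. There are $n$ agents, with weights
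$w_1\ge\cdots\ge w_n>0$, and a set $M$ of $m$ indivisible chores. Agent $i$
has a nonnegative additive cost function $v_i$. An allocation
$(A_1,\ldots,A_n)$ is a partition of $M$, and agent $i$ pays $v_i(A_i)$.

With divisible chores, every agent could be charged in proportion to her
weight. The weighted maximin share adapts this benchmark to indivisible chores
\citep{Farhadi2019,AzizChanLi2019}. Agent $i$ uses her own costs to find the
partition that is closest to proportional, and accepts the worst
cost-to-weight ratio that occurs in it:
\[
  \WMMS_i=w_i\cdot\min_{(P_1,\ldots,P_n)}\ \max_{1\le j\le n}
  \frac{v_i(P_j)}{w_j}.
\]
An allocation is \emph{$\alpha$-WMMS} if $v_i(A_i)\le\alpha\WMMS_i$ for all
$i$. Let $\alpha^*$ be the least $\alpha$ for which every instance has such an
allocation.

Aziz, Chan, and Li \citep{AzizChanLi2019} showed that $\alpha^*\ge4/3$ and
that factor $n$ is achievable. Wang, Li, and Lu \citep{WangLiLu2024} reduced
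the factor to $O(\log n)$. The finiteness of $\alpha^*$ was then proved
independently by Li, Wang, and Xing \citep{LiWangXing2025}, whose bounds are
$2\le\alpha^*\le12$, and by Seddighin and Seddighin \citep{Seddighin2025},
whose bound is $\alpha^*\le54/5$. Most recently, Nguyen, Elbassioni, and Rothe
\citep{NguyenElbassioniRothe2026} proved
\[
  e\le\alpha^*\le4.1243.
\]
The value of $\alpha^*$ remained open.

\medskip

We show that $\alpha^*=e$. The upper bound holds for a more demanding share,
which is easy to compute. Let $S_t=w_1+\cdots+w_{\min\{t,n\}}$, and define the
\emph{prefix share}
\[
  \PS_i=w_i\cdot\max_{\varnothing\ne X\subseteq M}\frac{v_i(X)}{S_{|X|}}.
\]
In any partition, a set $X$ meets bundles of total weight at most $S_{|X|}$.
Hence $\PS_i\le\WMMS_i$.

\begin{theorem}
\label{thm:main}
Every instance with positive weights and nonnegative additive costs has an
allocation $(A_1,\ldots,A_n)$ with
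\[
  v_i(A_i)\le e\cdot\PS_i\le e\cdot\WMMS_i
  \qquad\text{for every }i=1,\ldots,n.
\]
For rational input, it can be computed in polynomial time. Together with the
lower bound of \citep{NguyenElbassioniRothe2026}, this gives $\alpha^*=e$.
\end{theorem}

The previous upper bound solves a fractional assignment problem and rounds the
solution \citep{NguyenElbassioniRothe2026,ShmoysTardos1993}. Rounding may add
one chore to every bundle. This loss is too large for our purpose, because the
lower bound $e$ persists when chores may be split among the agents who can
afford them.

Our approach instead resembles the tail-domination method, which Li, Li, and Liu
\citep{LiLiLiu2026} developed for Hill's share with equal weights. They
allocate from the costly end of an ordered instance. The order turns a large
next chore into a lower bound on the cost already removed, and the removed
cost compensates the remaining agents for the capacity that has been used up.

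Our first contribution is an invariant for the weighted setting. With unequal
weights, agents of very different sizes can disagree widely about how much has
been removed. We therefore keep one inequality for every possible amount $y$.
It compares the total payment so far with $y$ plus the usable capacity of the
agents who have seen more than $y$. The same use of the order lets every agent
hold one chore's worth of capacity in reserve.

Our second contribution keeps the allocation integral. Giving a whole chore to
one agent helps some of these inequalities and hurts others, so we maintain a
soft minimum of them. The resulting error is of second order. We offset it
using a further gain: agents who have seen less cost and now see more catch up
with the others, which merges some of the inequalities.

Section~\ref{sec:related} reviews related work, and
Section~\ref{sec:framework} sets up the framework.
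Section~\ref{sec:tail} presents the tail-domination lemma, and
Section~\ref{sec:base} treats the first four chores.
Section~\ref{sec:algorithm} gives the algorithm and proves
Theorem~\ref{thm:main}. The appendices contain the full proof of the
tail-domination lemma.

\section{Related work}
\label{sec:related}

With equal weights, WMMS is the usual maximin share for chores, and factor
$13/11$ is achievable \citep{HuangSegalHalevi2023}. For goods with unequal
weights, the best possible guarantee is a $1/n$ fraction of the WMMS
\citep{Farhadi2019}. The AnyPrice share \citep{BabaioffEzraFeige2021} is a
different benchmark for unequal weights; for chores, Feige and Huang
\citep{FeigeHuang2023} approximate it within $1.733$ by picking sequences.
That share is never smaller than the cost of a single chore, whereas the WMMS
of a light agent can be, so these guarantees do not transfer. See
\citep{Suksompong2025} for a survey of weighted fair division.

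The closest result is that of Nguyen, Elbassioni, and Rothe
\citep{NguyenElbassioniRothe2026}, and the lower bound in
Theorem~\ref{thm:main} is theirs. Several of our tools are also known. The
ordered-instance reduction is from \citep{BouveretLemaitre2016,HuangLu2021}.
Li, Wang, and Xing \citep{LiWangXing2025} already assign ordered chores one at
a time, to a cheapest available agent, with ties broken toward light agents.
The ratio $\PS_i/w_i$ is the classical formula for the optimal preemptive
makespan on related machines \citep{HorvathLamSethi1977}. Exponential
potentials are standard in derandomization and online load balancing
\citep{Raghavan1988,Aspnes1997}. What is new here is the profile to which the
potential is applied, and the analysis showing that the factor $e$ is kept
exactly.

\section{The sequential allocation framework}
\label{sec:framework}

\subsection{Reduction to ordered instances}

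If some agent has zero total cost, she can take every chore. We assume that
this is not the case, and scale each $v_i$ so that $\PS_i=w_i$. Let
\[
  c_i(1)\ge c_i(2)\ge\cdots\ge c_i(m)
\]
be the sorted costs of agent $i$. In the \emph{ordered instance}, the chores
are the ranks $1,\ldots,m$, and rank $t$ costs $c_i(t)$ to agent $i$.

\begin{lemma}[Ordered-instance reduction \citep{BouveretLemaitre2016,HuangLu2021}]
\label{lem:lifting}
An allocation of the ranks can be converted, in polynomial time, into an
allocation of $M$ in which no agent pays more.
\end{lemma}

To see this, let the owners of ranks $m,m-1,\ldots,1$ pick a cheapest
remaining chore in turn. The owner $i$ of rank $t$ chooses among $t$ chores,
so she pays at most $c_i(t)$.

Write $C_i(t)=c_i(1)+\cdots+c_i(t)$. The order and the scaling give
\begin{equation}
  t\,c_i(t)\le C_i(t)\le S_t.
  \label{eq:prefix}
\end{equation}

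\subsection{The profile}

We assign the ranks in the order $1,\ldots,m$. Agent $i$ has a \emph{budget}
$b_i$, initially $e\,w_i$, from which she pays for the ranks she receives. Let
$L=\sum_i(e\,w_i-b_i)$ be the total paid so far. It is positive once rank $1$
has been assigned. Our task is to keep all budgets nonnegative. Summing over
the first $\min\{k,n\}$ agents gives, for all $k\ge1$ and $\beta\ge0$,
\begin{equation}
  \sum_i(b_i-\beta)^+\ge eS_k-L-k\beta,
  \label{eq:supply}
\end{equation}
where $z^+=\max\{z,0\}$.

Call agent $i$ \emph{ready} for rank $t$ if $b_i>C_i(t)/t$. By
\eqref{eq:prefix}, a ready agent can afford that rank. For the current
budgets, define the \emph{profile}
\[
  F_t(y)=y+\sum_{i:\,C_i(t)>y}\Bigl(b_i-\frac yt\Bigr)^+
  \qquad(y\ge0).
\]
Think of an agent for whom the first $t$ ranks cost $y$. The first term is the
cost that has left her tail. The second is the budget of the agents who have
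seen more, after each has reserved room for one chore of cost $y/t$. The
function $F_t(y)-y$ is nonnegative and nonincreasing, and it vanishes for
$y\ge S_t$.

Two facts about the profile drive the proof. The first is that the reserves
are paid for by the term $y$.

\begin{lemma}
\label{lem:floor}
If every agent with $C_i(t)\le y$ has $b_i\le y/t$, then $F_t(y)\ge eS_t-L$.
In particular, this holds if no ready agent has $C_i(t)\le y$.
\end{lemma}

\begin{proof}
The agents omitted from the sum in $F_t(y)$ would contribute zero. Include
them, and apply \eqref{eq:supply} with $k=t$ and $\beta=y/t$.
\end{proof}

The second is that a costly rank moves the profile up and to the right.

\begin{lemma}
\label{lem:shift}
Let $t\ge2$ and $0\le a\le y/t$. Suppose that every agent who is ready for
rank $t$ and has $C_i(t)\le y$ satisfies $c_i(t)\ge a$. Then, for the same
budgets,
\[
  F_{t-1}(y-a)\le F_t(y)-a.
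\]
\end{lemma}

\begin{proof}
We have $(y-a)/(t-1)\ge y/t$. An agent with a positive term in $F_{t-1}(y-a)$
therefore has $b_i>y/t$ and $C_i(t-1)>y-a$. If she had $C_i(t)\le y$, she
would be ready and would have $c_i(t)<a$, contrary to the assumption. So she
also appears in $F_t(y)$, with a term that is at least as large.
\end{proof}

\section{Weighted tail domination}
\label{sec:tail}

We would like to keep $F_t(y)>L/(e-1)$ for all $y$. At $y=S_t$ this says that
$L<(e-1)S_t$, which by \eqref{eq:supply} leaves some agent ready. We maintain
a smoothed version of this condition.

\subsection{Soft-minimum tools}

For a profile $F=F_t$ and a \emph{temperature} $T>0$, define
\[
  H_T(F)=-T\ln\Bigl(\frac1T\int_0^\infty e^{-F(y)/T}\dd y\Bigr),
  \qquad
  \nu(y)=\frac1T\,e^{(H_T(F)-F(y))/T}.
\]
Then $\nu$ is a probability density on $[0,\infty)$. Let $u$ be its
distribution function. The soft minimum $H_T(F)$ is nondecreasing in $F$.

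\begin{lemma}
\label{lem:soft}
Let $h=H_T(F)$.
\begin{enumerate}
\item[(a)] We have $h\le S_t$, and $1-u(y)\le e^{(h-y)/T}$ for all $y\ge0$.
\item[(b)] If agent $i$ pays $c\ge0$, the new profile $F'$ satisfies
\[
  h-T\ln\bigl(1+u(C_i(t))(e^{c/T}-1)\bigr)\le H_T(F')\le h.
\]
\item[(c)] $H_T(F)$ is nonincreasing in $T$. If $h\ge0$ and $T'>T$, then
\[
  H_{T'}(F)\ge h-(T'-T)\bigl(1+\ln(1+h/T')\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $F(y)\ge y$, with equality for $y\ge S_t$. For (b), the
payment lowers $F$ by at most $c$ on $[0,C_i(t))$ and changes nothing else.

For (c), differentiation gives $\partial H_T/\partial T=1+\int\nu\ln(T\nu)$.
Since $F(y')\le F(y)+y'-y$ for $y'\ge y$, we have $T\nu(y)\le1-u(y)$. Hence
the derivative is at most $1+\int_0^1\ln(1-u)\dd u=0$.

By (a), the mean of $\nu$ is at most $H_T(F)^++T$. Among densities on
$[0,\infty)$ with a given mean, the exponential density has the largest
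entropy. Thus $-\int\nu\ln\nu\le1+\ln(H_T(F)^++T)$. At a temperature
$s\in[T,T']$, the derivative is therefore at least
\[
  -\ln(1+h/s)\ge-\ln(1+h/T')-\ln(T'/s).
\]
Integrate, using $\int_T^{T'}\ln(T'/s)\dd s\le T'-T$.
\end{proof}

\subsection{From the fifth chore on}

For $t\ge4$, set
\[
  \delta_t=0.77\,(t-2)^{-3/8},\qquad
  \kappa_t=\frac1{e-1-\delta_t},\qquad
  \Lambda_t=8\sqrt{t-2}-3,\qquad
  \theta_t=\frac{\kappa_{t+1}}{\Lambda_{t+1}}.
\]
The numbers $\kappa_t$ decrease to $1/(e-1)$. After rank $t$ has been
assigned, the \emph{score} of the state is
\[
  \frac{H_{\theta_tL}(F_t)}{L}.
\]
The state is \emph{safe} if its score is at least
$\kappa_t-\theta_t/(1000(t+1))$. The small tolerance is needed only to permit
finite-precision arithmetic.

\begin{lemma}[Weighted tail domination]
\label{lem:tail}
Let $t\ge5$, and suppose that the state after rank $t-1$ is safe. Then rank
$t$ can be given to a ready agent so that the new score is at least
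$\kappa_t$.
\end{lemma}

\begin{proof}[Proof sketch]
Passing from $F_{t-1}$ to $F_t$ raises the soft minimum, and we must find an
agent whose payment this rise covers. Write $\kappa=\kappa_t$. If an agent at
quantile $u$ of $\nu$ pays $c$, then to first order the soft minimum falls by
$uc$, and the target $\kappa L$ rises by $\kappa c$. Suppose that
$(\kappa+u)c>p$ for all ready agents. By Lemma~\ref{lem:shift}, the part of
the profile at quantile $u$ has then risen by at least $p/(\kappa+u)$. The
average rise is at least
\[
  \int_0^1\frac{p}{\kappa+u}\dd u=p\ln\Bigl(1+\frac1\kappa\Bigr),
\]
which equals $p$ when $\kappa=1/(e-1)$. The part of the profile to the left of
all ready agents may rise less, but by Lemma~\ref{lem:floor} it carries very
little weight.

Two main losses remain: $\kappa$ is larger than $1/(e-1)$, and a payment has a
second-order effect. Two gains cover them. The target drops from
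$\kappa_{t-1}$ to $\kappa_t$. Also, the shift $p/(\kappa+u)$ decreases with
$u$, so it compresses the axis and shrinks the integral that defines $H_T$.
Appendix~\ref{app:tail} gives the complete proof.
\end{proof}

\section{The first four chores}
\label{sec:base}

For each $t\le\min\{4,m\}$, we give rank $t$ to an agent with the smallest
$c_i(t)$ among those with $c_i(t)\le b_i$. Let $L_t$ be the total paid for the
first $t$ ranks, and put $L_0=S_0=0$.

\begin{lemma}
\label{lem:greedy}
This rule is well defined, and $L_t\le S_t$ for $t\le\min\{4,m\}$.
\end{lemma}

\begin{proof}
We use induction on $t$. It suffices to find an agent $i$ who can afford each
of the ranks $1,\ldots,t$ when it is offered, since then
$L_t\le C_i(t)\le S_t$. If $S_t\le e\,w_1$, agent $1$ has this property.
Otherwise, just before rank $t$, the first $\min\{t,n\}$ budgets sum to at
least $eS_t-S_{t-1}>(e-1)e\,w_1>4w_1$. One of them exceeds $w_1$, and no cost
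exceeds $w_1$.
\end{proof}

\begin{proposition}
\label{prop:base}
If $m\ge4$, the state after rank $4$ is safe.
\end{proposition}

\begin{proof}
Scale weights and costs so that $L=1$; then $S_4\ge1$. We first show that
\begin{equation}
  F_4(y)\ge1.718-0.677\,y\qquad(0\le y\le0.9).
  \label{eq:base}
\end{equation}
By Lemma~\ref{lem:floor}, we may assume that some agent with $C_i(4)\le y$ has
budget above $y/4$. Among these agents, choose $i$ with the largest budget,
and write $\beta=b_i$. Let $d$ be the number of ranks $t\le4$ with
$c_i(t)>\beta$. Agent $i$ could afford each of the ranks $d+1,\ldots,4$, so
\[
  y\ge C_i(4)\ge d\beta+1-L_d\ge d\beta+1-S_d.
\]
As $y<1$, we have $d\ge1$. Put $Q=\sum_j(b_j-\beta)^+$. Applying
\eqref{eq:supply} with $k=d$ and with $k=4$ gives
\[
  Q\ge e-1-ey+(e-1)\beta,\qquad Q\ge e-1-4\beta.
\]
Convex combinations of these inequalities yield
\[
  Q\ge e-1-\frac{4e}{e+3}\,y>0,
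  \qquad
  Q+\beta\ge e-1-\frac{3e}{e+3}\,y.
\]
So at least one agent $j$ has $b_j>\beta$, and every such agent has
$C_j(4)>y$. Hence $F_4(y)\ge y+Q+\beta-y/4$, which proves \eqref{eq:base}.

Let $T=\theta_4<0.0763$. By \eqref{eq:base} and $F_4(y)\ge y$,
\[
  \frac1T\int_0^\infty e^{-F_4(y)/T}\dd y
  \le e^{-0.9/T}\Bigl(1+\frac{e^{-0.2087/T}}{0.677}\Bigr)
  \le1.1\,e^{-0.9/T}.
\]
The score is thus at least $0.9-0.1\,T>0.89>\kappa_4$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:algorithm}

Algorithm~\ref{alg:main} combines the two rules.

\begin{algorithm}[H]
\caption{An $e$-WMMS allocation}\label{alg:main}
\begin{algorithmic}[1]
\If{some agent has zero total cost}
  \State \Return the allocation that gives her all chores
\EndIf
\State Sort each agent's costs and scale them so that $\PS_i=w_i$
\State $b_i\gets e\,w_i$ for every $i$
\For{$t=1,\ldots,m$}
  \If{$t\le4$}
    \State Choose $i$ minimizing $c_i(t)$ subject to $c_i(t)\le b_i$
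  \Else
    \State Choose a ready agent $i$ whose payment gives the largest score
  \EndIf
  \State Give rank $t$ to $i$ and set $b_i\gets b_i-c_i(t)$
\EndFor
\State Convert the ranks to chores by Lemma~\ref{lem:lifting}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:greedy} covers the first four ranks. By
Proposition~\ref{prop:base} and Lemma~\ref{lem:tail}, every later rank has a
ready agent, and the state remains safe. No budget becomes negative, so agent
$i$ pays at most $e\,w_i=e\PS_i$. Lemma~\ref{lem:lifting} preserves this
bound.

Now suppose that the input is rational. The scaled costs and the payments are
rationals of polynomial length. Testing whether an agent is ready, or can
afford a rank, compares $e$ with such a rational. Polynomially many digits of
$e$ suffice, because Euler's continued fraction gives $|e-p/q|\ge q^{-O(1)}$
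for $q\ge2$.

It is enough to compute each score to within $\theta_t/(2000(t+1))$. By
Lemma~\ref{lem:tail}, the agent with the best computed score then leaves a
safe state. A profile has $O(n)$ linear pieces. After its infimum is
subtracted, the expression inside the logarithm in $H_T$ is at least $1$ and
is a sum of $O(n)$ elementary terms. It can therefore be evaluated to the
required accuracy in polynomial time. At most $nm$ scores are computed.
\end{proof}

For completeness, we include a short proof of the known lower bound.

\begin{proposition}[Nguyen, Elbassioni, and Rothe \citep{NguyenElbassioniRothe2026}]
For every $\alpha<e$, some instance has no $\alpha$-WMMS allocation.
\end{proposition}

\begin{proof}
Fix $\lambda>0$ with $\alpha<e^{1-2\lambda}$, and a large integer $R$. Put
$s_k=e^{\lambda k}$, $x_k=\lambda e^{1-2\lambda}s_k$, and
$\zeta=(1-e^{-\lambda})/2$. Group $0$ is a single agent of weight
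$\omega_0=1$, so $n_0=1$. For $1\le k\le R$, group $k$ has $n_k$ agents of
weight $\omega_k=(s_k-s_{k-1})/n_k$. For $0\le k\le R$, there are $m_k$ chores
of type $k$. Choose $m_0,n_1,m_1,\ldots$ in this order, so large that
\[
  3\omega_k\sum_{j<k}m_j\le\zeta,
  \qquad
  \frac{x_R}{m_k}\sum_{j\le k}n_j\le\zeta.
\]
For an agent of group $i$, a chore of type $k$ costs $3\omega_i$ if $k<i$, and
$x_i/m_k$ if $k\ge i$.

This agent can pack all chores into bundles whose costs do not exceed the
weights. She puts the types below $i$ into the bundle of group $0$. For
$k=i,\ldots,R$, she then puts each chore of type $k$ into any bundle of groups
$0,\ldots,k$ where it fits. If it fitted nowhere, these bundles would hold
more than $s_k-\zeta$. But $ez\le e^z$ shows that they hold at most
\[
  \zeta+(k-i+1)x_i\le\zeta+e^{-\lambda}s_k\le s_k-\zeta.
\]
So her WMMS is at most $\omega_i$.

Give each chore of type $k$ mass $1/m_k$, for a total mass of $R+1$. In an
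$\alpha$-WMMS allocation, group $i\ge1$ receives no chore of type below $i$.
It thus receives mass at most
$\alpha(s_i-s_{i-1})/x_i\le\alpha e^{2\lambda-1}<1$. Group $0$ receives mass
at most $\alpha/x_0$. For large $R$, these amounts sum to less than $R+1$.
\end{proof}

\section{Conclusion}

For additive chores, the weighted maximin share can always be guaranteed up to
a factor of $e$, in polynomial time, and no smaller constant works. The
profile handles agents of unequal weight, and its soft
minimum removes the need for rounding. We do not know the optimal factor as a
function of the number of agents, or the best factor achievable when agents
report only their rankings of the chores.

\begin{thebibliography}{99}

\bibitem{Aspnes1997}
J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts.
On-line routing of virtual circuits with applications to load balancing and
machine scheduling.
\emph{Journal of the ACM}, 44(3):486--504, 1997.

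\bibitem{AzizChanLi2019}
H.~Aziz, H.~Chan, and B.~Li.
Weighted maxmin fair share allocation of indivisible chores.
In \emph{IJCAI}, pages 46--52, 2019.

\bibitem{BabaioffEzraFeige2021}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair-share allocations for agents with arbitrary entitlements.
In \emph{ACM EC}, 2021.

\bibitem{BouveretLemaitre2016}
S.~Bouveret and M.~Lema{\^\i}tre.
Characterizing conflicts in fair division of indivisible goods using a scale
of criteria.
\emph{Autonomous Agents and Multi-Agent Systems}, 30:259--290, 2016.

\bibitem{Farhadi2019}
A.~Farhadi, M.~Ghodsi, M.~Hajiaghayi, S.~Lahaie, D.~Pennock, M.~Seddighin,
S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods to asymmetric agents.
\emph{Journal of Artificial Intelligence Research}, 64:1--20, 2019.

\bibitem{FeigeHuang2023}
U.~Feige and X.~Huang.
On picking sequences for chores.
In \emph{ACM EC}, 2023. arXiv:2211.13951.

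\bibitem{HorvathLamSethi1977}
E.~C. Horvath, S.~Lam, and R.~Sethi.
A level algorithm for preemptive scheduling.
\emph{Journal of the ACM}, 24(1):32--43, 1977.

\bibitem{HuangLu2021}
X.~Huang and P.~Lu.
An algorithmic framework for approximating maximin share allocation of chores.
In \emph{ACM EC}, pages 630--631, 2021.

\bibitem{HuangSegalHalevi2023}
X.~Huang and E.~Segal-Halevi.
A reduction from chores allocation to job scheduling.
In \emph{ACM EC}, page 908, 2023.

\bibitem{LiLiLiu2026}
B.~Li, H.~Li, and C.~Liu.
Exact Hill shares are simultaneous guarantees.
arXiv:2609.35801, 2026.

\bibitem{LiWangXing2025}
B.~Li, F.~Wang, and S.~Xing.
Constant weighted maximin share approximations for chores.
arXiv:2510.06581, 2025.

\bibitem{NguyenElbassioniRothe2026}
T.~T. Nguyen, K.~Elbassioni, and J.~Rothe.
Improving the bounds on approximating weighted maximin share for chores.
arXiv:2610.15520, 2026.

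\bibitem{Raghavan1988}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: approximating packing
integer programs.
\emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\bibitem{Seddighin2025}
M.~Seddighin and S.~Seddighin.
Improved weighted maximin share guarantees for indivisible chores.
arXiv:2510.10698, 2025 (revised version).

\bibitem{ShmoysTardos1993}
D.~B. Shmoys and {\'E}.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62:461--474, 1993.

\bibitem{Suksompong2025}
W.~Suksompong.
Weighted fair division of indivisible items: a review.
\emph{Information Processing Letters}, 187:106519, 2025.

\bibitem{WangLiLu2024}
F.~Wang, B.~Li, and P.~Lu.
Improved approximation of weighted MMS fairness for indivisible chores.
In \emph{IJCAI}, pages 3014--3022, 2024.

\end{thebibliography}

\clearpage
\appendix

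\section{Proof of Lemma~\ref{lem:tail}}
\label{app:tail}

Fix $t\ge5$ and write $\delta,\kappa,\Lambda$ for
$\delta_t,\kappa_t,\Lambda_t$. Put
\[
  W=\Lambda+3,\qquad
  \Lambda'=\frac{\kappa}{\theta_t},\qquad
  \Gamma=1+\ln(1+\Lambda'),\qquad
  \varepsilon=\frac1{4t},
\]
\[
  \ell=\ln\Bigl(1+\frac1\kappa\Bigr),\qquad
  \ell_*=\ln\frac{\kappa+0.9}{\kappa+\varepsilon},\qquad
  P(z)=1+z+0.45z^2+0.088z^3.
\]
Note that $\Lambda'>\Lambda>10$, $\Gamma<\Lambda'$, and
$\ell=\ln(e-\delta)<1$. The product $\kappa\ell$ increases with $\kappa$, so
$\kappa\ell>1/(e-1)>0.58$.

The next lemma collects the facts we need about the parameters. It does not
involve the instance, and it is proved in Appendix~\ref{app:numbers}.

\begin{lemma}
\label{lem:numbers}
For every $t\ge5$:
\begin{enumerate}
\item[(i)] $\Lambda e^{-\delta\Lambda}\le\varepsilon$.
\item[(ii)] $(t-1)(\Lambda'-\Lambda)\ge0.8\,\kappa W$.
\item[(iii)] There are positive numbers
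\[
  \sA\ge\kappa(1-\ell)W,\qquad
  \sB\ge\frac{(\kappa\ell W)^2}{13(t-1)},\qquad
  \sK\ge\frac{\kappa W\Gamma}{\Lambda'-\Gamma},
\]
\[
  \sG\le(t-1)\Lambda\,\frac{\kappa_{t-1}-\kappa}{\kappa}-0.13,\qquad
  \sJ\le\kappa\ell_*^2\,\frac{1+\bar x/2}{P(\kappa\ell\bar x)},
  \quad\text{where }\bar x=\frac W{t-1},
\]
such that $\kappa+\sJ/2+\sK/(5W)\le1$ and, for all $\xi\in[0,1)$,
\[
  \Phi(\xi):=\sG+\frac{\sJ\xi}{1-\xi}-\sA\xi-\sB\xi^2-\sK(\xi-0.8)^+>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Scale weights and costs so that $L=1$ before rank $t$ is assigned. The
profiles $F_{t-1}$ and $F_t$ refer to the budgets at this moment. Let
\[
  T=\theta_{t-1}=\frac\kappa\Lambda,\qquad
  h=H_T(F_t),\qquad
  \eta=\frac{h-\kappa}{T},\qquad
  g=\frac{\kappa_{t-1}-\kappa}{T}-\frac1{1000t},
\]
and let $\nu$ and $u$ be defined from $F_t$ and $T$. Since $\sG>0$, we have
$g>0$. Safety and the pointwise inequality $F_t\ge F_{t-1}$ give
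\begin{equation}
  h\ge H_T(F_{t-1})\ge\kappa+gT.
  \label{eq:old}
\end{equation}
By Lemma~\ref{lem:soft}(a), $S_t\ge h>1/(e-1)$. So \eqref{eq:supply}, with
$k=t$ and $\beta=S_t/t$, shows that some budget exceeds $S_t/t$. In
particular, some agent is ready.

\paragraph{Step 1: a sufficient condition.}
Let $T'=h/\Lambda'$. To pay for a possible rise in temperature, we set aside
\[
  \rho=\Gamma\Bigl(\frac{T'}{T}-1\Bigr)^+
      =\frac{\Gamma}{\Lambda'}\bigl(\eta-(\Lambda'-\Lambda)\bigr)^+,
\]
and we put $p=\eta-\rho$ and $x=p/\kappa$. Then $p>0$, and
\begin{equation}
  \rho=\frac{\Gamma}{\Lambda'-\Gamma}\bigl(p-(\Lambda'-\Lambda)\bigr)^+.
  \label{eq:rho}
\end{equation}
For $s\in[0,1]$, let $\varphi(s)$ be the positive solution $\varphi$ of
\begin{equation}
  \kappa\varphi+\ln\bigl(1+s(e^{\varphi}-1)\bigr)=p.
  \label{eq:phi}
\end{equation}
This function is smooth, and it decreases from $\varphi(0)=x$ to
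$\varphi(1)=p/(1+\kappa)$.

Suppose that a ready agent $i$ has $c=c_i(t)\le T\varphi(u(C_i(t)))$, and let
$F'$ be the profile after she pays. By Lemma~\ref{lem:soft}(b),
\[
  h\ge H_T(F')\ge h-pT+\kappa c=\kappa(1+c)+\rho T.
\]
In particular, $\theta_t(1+c)\le T'$. Lemma~\ref{lem:soft}(c) now gives
\[
  H_{\theta_t(1+c)}(F')\ge H_{T'}(F')\ge H_T(F')-\rho T\ge\kappa(1+c),
\]
as required. It remains to derive a contradiction from the assumption that
\begin{equation}
  c_i(t)>T\varphi(u(C_i(t)))\qquad\text{for every ready agent }i.
  \label{eq:costly}
\end{equation}

\paragraph{Step 2: to the left of the ready agents.}
Let $y_0$ be the least value of $C_i(t)$ over the ready agents. Write
$u_0=u(y_0)$ and $\varphi_0=\varphi(u_0)$. By Lemma~\ref{lem:floor} and
$y_0\le S_t$,
\[
  u_0\le\frac{S_t}{T}\,e^{(h+1-eS_t)/T}
  \le\frac hT\,e^{(1-(e-1)h)/T}
  \le(\Lambda+p)\,e^{-\delta(\Lambda+p)}e^{-x}
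  \le\varepsilon e^{-x}.
\]
Each of the last three steps uses that $ze^{-az}$ decreases for $z\ge1/a$.
They also use, in turn, that $S_t\ge h$; that $h\ge T(\Lambda+p)$ and
$1/T=(e-1-\delta)\Lambda$; and Lemma~\ref{lem:numbers}(i), which also implies
$\delta\Lambda\ge1$.

Since $\varphi_0\le x$, it follows that
$u_0(e^{\varphi_0}-1)\le\varepsilon\min\{1,\varphi_0\}$. So \eqref{eq:phi}
gives
\begin{equation}
  \varphi_0\ge\frac{p}{\kappa+\varepsilon},
  \qquad
  \varphi_0\ge x-\frac\varepsilon\kappa.
  \label{eq:phi0}
\end{equation}
Apply \eqref{eq:prefix} and \eqref{eq:costly} to the agent who defines $y_0$.
As $t\varepsilon/\kappa<0.43$,
\begin{equation}
  y_0>tT\varphi_0\ge T(tx-0.43).
  \label{eq:y0}
\end{equation}

\paragraph{Step 3: undoing the shift.}
Define
\[
  a(y)=
  \begin{cases}
    T\varphi_0\,y/y_0, & y<y_0,\\
    T\varphi(u(y)), & y\ge y_0.
  \end{cases}
\]
By \eqref{eq:y0}, $a(y)\le y/t$. By \eqref{eq:costly}, every ready agent with
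$C_i(t)\le y$ has $c_i(t)>a(y)$. Thus Lemma~\ref{lem:shift} applies at every
$y$. The map $y\mapsto y-a(y)$ is an increasing Lipschitz bijection of
$[0,\infty)$. Changing variables and using \eqref{eq:old}, we get
\begin{equation}
  e^{p+\rho-g}
  \ge\frac1T\int_0^\infty e^{(h-F_{t-1}(y))/T}\dd y
  \ge\int_0^\infty\nu(y)\,e^{a(y)/T}\bigl(1-a'(y)\bigr)\dd y.
  \label{eq:change}
\end{equation}
The interval $[0,y_0]$ contributes at least $u_0(1-1/t)$ to the last integral.
That integral is therefore at least
\begin{equation}
  E_0+E_1-u_0\Bigl(e^x-1+\frac1t\Bigr),
  \label{eq:three}
\end{equation}
where
\[
  E_0=\int_0^1e^{\varphi(s)}\dd s,\qquad
  E_1=T\int_{y_0}^\infty e^{\varphi(u(y))}\,|\varphi'(u(y))|\,\nu(y)^2\dd y.
\]
Here $E_0$ measures the rise of the profile, and $E_1$ measures the
compression. To estimate them, we use the inverse of $\varphi$, which is
\[
  U(c)=\frac{e^{p-\kappa c}-1}{e^c-1},\qquad\varphi(1)\le c\le x.
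\]
We also use that $\psi(c)=c/(1-e^{-c})$ is increasing and satisfies
$\psi(c)\ge1+c/2$.

\paragraph{Step 4: the rise.}
Let $\mu=1/(1+\kappa)=1-e^{-\ell}$. Integrating by parts and substituting
$c=x(1-s)$,
\begin{align*}
  E_0&=e^{p\mu}+\int_{p\mu}^{x}e^cU(c)\dd c\\
  &\ge e^{p\mu}+\int_0^\mu(e^{ps}-1)\Bigl(\frac1{1-s}+\frac x2\Bigr)\dd s
  =1+\ell p+\sum_{k\ge2}M_k\frac{p^k}{k!},
\end{align*}
where
\[
  M_k=\Bigl(1+\frac1{2\kappa}\Bigr)\mu^k+\int_0^\mu\frac{s^k}{1-s}\dd s.
\]
Since $\ell<1$, we have $M_1=\ell+\cosh\ell-1\le1.544\,\ell$ and
\[
  M_2=\cosh\ell-2+\ell+e^{-\ell}
  \ge\ell^2\Bigl(1-\frac\ell6+\frac{\ell^2}{12}-\frac{\ell^3}{120}\Bigr)
  \ge0.908\,\ell^2.
\]
The $M_k$ are moments of a positive measure on $[0,\mu]$, so
$M_3\ge M_2^2/M_1\ge0.53\,\ell^3$. With $z=\ell p=\kappa\ell x$, we obtain
\begin{equation}
  E_0\ge P(z).
  \label{eq:E0}
\end{equation}
Moreover, $\ln P(z)\ge z-z^2/13$ for $z\ge0$. Indeed, the derivative of the
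difference is
\[
  \frac{z\,(0.7-0.418z-0.244z^2+0.176z^3)}{13P(z)},
\]
and $z^3\ge3z^2-2.25z$ shows that the cubic is at least
$0.7-0.814z+0.284z^2>0$.

For the last term of \eqref{eq:three}, note that $0.8e^{-x}+0.29x\ge0.5$ for
all $x\ge0$. Hence
\begin{equation}
  u_0\Bigl(e^x-1+\frac1t\Bigr)
  \le\varepsilon(1-0.8e^{-x})
  \le\frac\varepsilon2(1+0.58x)
  \le\frac\varepsilon2P(z).
  \label{eq:left}
\end{equation}

\paragraph{Step 5: the compression.}
Let $y_1=h+T\ln10$ and $D=(y_1-y_0)/T$. By Lemma~\ref{lem:soft}(a),
$u(y_1)\ge0.9>u_0$, so $D>0$. The Cauchy--Schwarz inequality on $[y_0,y_1]$
gives
\[
  D\,E_1\ge\Bigl(\int_{u_0}^{0.9}\sqrt{e^{\varphi(s)}|\varphi'(s)|}\dd s\Bigr)^2
  =\Bigl(\int_{\varphi(0.9)}^{\varphi_0}\sqrt{e^c|U'(c)|}\dd c\Bigr)^2.
\]
Write $d=p-\kappa c=\kappa(x-c)$. Then $(x-c)/2\le d\le c$, and so
$\psi(c)(e^d-1)\ge de^d$. Consequently,
\[
  e^c|U'(c)|
  =\frac{\psi(c)}{c^2}\bigl(\kappa c\,e^d+\psi(c)(e^d-1)\bigr)
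  \ge\frac{p}{c^2}\,\psi(c)\,e^d
  \ge\frac{p}{c^2}\Bigl(1+\frac x2\Bigr).
\]
Concavity of the logarithm in \eqref{eq:phi} gives
$\varphi(0.9)\le p/(\kappa+0.9)$. Together with \eqref{eq:phi0}, this yields
\begin{equation}
  E_1\ge\frac{\kappa\ell_*^2\,x\,(1+x/2)}{D}.
  \label{eq:E1}
\end{equation}

\paragraph{Step 6: the contradiction.}
Let $\xi=(t-1)x/W$. By \eqref{eq:rho} and Lemma~\ref{lem:numbers}(ii)--(iii),
\begin{equation}
  (t-1)\rho\le\sK(\xi-0.8)^+.
  \label{eq:hinge}
\end{equation}
Since $h/T=\Lambda+\kappa x+\rho$ and $\ln10+0.43<3$, inequality
\eqref{eq:y0} gives $D\le W-(t-\kappa)x+\rho$. Using \eqref{eq:hinge} and
$1-\kappa-\sJ/2\ge\sK/(5W)$, we get
\[
  0<D+\frac{\sJ x}2
  \le W(1-\xi)+\frac{\sK}{t-1}\Bigl((\xi-0.8)^+-\frac\xi5\Bigr).
\]
If $\xi\ge1$, the right side equals $(\xi-1)\bigl(0.8\,\sK/(t-1)-W\bigr)$.
This is not positive, because $\sK\le5W$ and $t\ge5$. So $\xi<1$, and
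$D+\sJ x/2\le W(1-\xi)$.

In particular $x<\bar x$. The ratio $(1+x/2)/P(\kappa\ell x)$ decreases in
$x$, since $\kappa\ell>1/2$. So \eqref{eq:E1} gives $E_1\ge P(z)\,\sJ x/D$.
Combining this with \eqref{eq:change}--\eqref{eq:left},
\[
  e^{p+\rho-g}\ge\Bigl(1-\frac\varepsilon2\Bigr)P(z)\Bigl(1+\frac{\sJ x}D\Bigr).
\]
Take logarithms, using $\ln(1-\varepsilon/2)\ge-0.51\varepsilon$ and
$\ln(1+s)\ge s/(1+s/2)$ for $s\ge0$. This gives
\[
  0\ge g-0.51\varepsilon+\frac{\sJ x}{W(1-\xi)}
   -\kappa(1-\ell)x-\frac{(\kappa\ell x)^2}{13}-\rho.
\]
Now multiply by $t-1$. We have $(t-1)(g-0.51\varepsilon)\ge\sG$ and
$(t-1)x=W\xi$. With \eqref{eq:hinge}, we conclude that $\Phi(\xi)\le0$, which
contradicts Lemma~\ref{lem:numbers}(iii).
\end{proof}

\section{Proof of Lemma~\ref{lem:numbers}}
\label{app:numbers}

\begin{proof}
We first eliminate $\xi$. Use $\xi^2\le0.8\,\xi$ on $[0,0.8]$, and
$\xi^2\le1-1.8(1-\xi)$ on $[0.8,1)$. Write
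$\sJ\xi/(1-\xi)=\sJ/(1-\xi)-\sJ$ and apply the AM--GM inequality. On the two
intervals, respectively, $\Phi$ is at least
\begin{align*}
  \Phi_1&=2\sqrt{\sJ(\sA+0.8\,\sB)}-(\sJ+\sA-\sG+0.8\,\sB),\\
  \Ph
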